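\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bigperp}{\mathop{\mbox{\Large$\perp$}}}

\begin{document}

\title[Tensor factors of quadratic forms and involutions]{On the tensor factors of a quadratic form and of its adjoint involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Becher's solution of the Pfister Factor Conjecture, a quadratic form whose adjoint involution is a product of quaternion factors is a product of binary forms. We study factors of arbitrary degree. We show that decomposability of an $N$-dimensional quadratic form is equivalent, over all fields, to decomposability of its adjoint involution if and only if $N$ is not of the form $4rs$ with $r,s\geq 2$. We also determine all the degrees and types for which a decomposition of the involution into two factors yields a decomposition of the form with the same dimensions. Our counterexamples are explicit, begin in dimension $16$, and survive all extensions of odd degree.
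\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

{\bf Convention. }All fields have characteristic different from two, and all quadratic forms are non-degenerate. An algebra with involution is a central simple algebra with an involution of the first kind, except in Corollary \ref{unitary}.

A quadratic form $q$ is determined up to a scalar factor by its adjoint algebra with involution $\Ad(q)$, and
\[ \Ad(q_1\otimes q_2)\simeq \Ad(q_1)\otimes\Ad(q_2). \]
Let us call $q$ \textit{decomposable} if it is a tensor product of two forms of dimension at least two. Likewise, an algebra with involution is \textit{decomposable} if it is a tensor product of two algebras with involution of degree at least two. If $q$ is decomposable, then so is $\Ad(q)$. The converse is delicate, because the tensor factors of a split algebra need not be split.

The best known case of this problem is Shapiro's Pfister Factor Conjecture, which comes from the theory of composition of quadratic forms. Shapiro verified it in small dimensions (\cite[Chapter 9]{Sha}), and Becher proved it in general. It is the first part of the following result.

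\begin{thm*}[\cite{Bec}]
Let $(C,\rho)$ be a tensor product of $p\geq 1$ quaternion algebras with involution.
\begin{enumerate}
\item If $C$ is split and $\rho$ is orthogonal, then $(C,\rho)$ is adjoint to a $p$-fold Pfister form.
\item If $C$ has index at most two, then $(C,\rho)\simeq\Ad(\pi)\otimes(Q,\theta)$, where $\pi$ is a $(p-1)$-fold Pfister form and $(Q,\theta)$ is a quaternion algebra with involution.
\end{enumerate}
\end{thm*}

Thus, in a split product, quaternion factors can always be traded for split ones. There are two ways in which one may try to extend this principle. The first is to keep quaternion factors and to allow a product of higher index. One cannot then obtain the expected number of split factors in general, as the examples in \cite{Bar} show. The second is to keep the product split and to allow factors of higher degree. As far as we know, the resulting questions have remained open.

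\textbf{Question 1. }For which $N$ is every quadratic form of dimension $N$ decomposable as soon as its adjoint algebra with involution is?

\textbf{Question 2. }For which degrees $m,n$, and for which type of involutions, does an isomorphism
\[ \Ad(q)\simeq (A,\sigma)\otimes(B,\tau),\qquad \deg A=m,\quad \deg B=n, \]
force $q$ to be a product of two forms of dimensions $m$ and $n$?

\textbf{Question 3. }For which $n$ does the first part of Becher's theorem remain true when quaternion algebras are replaced by algebras of degree $n$, and Pfister forms by products of forms of dimension $n$?

We answer the three questions completely. The answer to Question 1 is positive exactly when $N$ is not of the form $4rs$ with $r,s\geq 2$ (Theorem \ref{thmdim}). The answer to Question 2 is positive for orthogonal factors exactly when one of $m,n$ is odd or equal to $2$, and for symplectic factors exactly when one of $m/2,n/2$ is odd or equal to $2$ (Theorem \ref{thmpairs}). As for Question 3, apart from the trivial case of odd $n$, the only possible value is $n=2$ (Corollary \ref{equal}).

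The smallest counterexample has dimension $16$. Let $a$ be a non-square in a field $k$, and let $t,x_i,y_j,\xi_i,\eta_j$ be indeterminates. Then the form
\begin{equation}\label{sixteen}
\bigperp_{1\leq i,j\leq 2} x_iy_j\,\langle 1,\,a(\xi_i^2-a)(\eta_j^2-a)\rangle\otimes\langle \xi_i\eta_j+a,\ t(\xi_i\eta_j-a)\rangle
\end{equation}
is indecomposable, while its adjoint involution is a product of two orthogonal involutions on algebras of degree four. We will see that a factorization of \eqref{sixteen} would express $\prod_{i,j}(\xi_i\eta_j+a)$ as a product of norms from four quadratic subfields of a triquadratic extension. We exclude this by computing the degree of a divisor on a conic modulo four. Norm groups in triquadratic extensions are a classical source of counterexamples (see Shapiro, Tignol and Wadsworth \cite{STW}), and Sivatski has used function fields of conics to study multiquadratic extensions (see for instance \cite{Siv}). The statement that we need will be proved directly.

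The paper is arranged as follows. Section \ref{sec-lemmas} treats the cases where the answer is positive, by standard arguments. Section \ref{sec-family} introduces a family of forms with decomposable adjoint involution. The norm obstruction is established in Section \ref{sec-conic}, and related to tensor factorizations by means of two valuations in Section \ref{sec-val}. The main theorems are derived in Section \ref{sec-main}.

{\bf Notation. }The set of non-zero values of a quadratic form $q$ is denoted by $D(q)$. If $Q$ is a quaternion algebra, $\gamma$ is its canonical involution and $n_Q$ is its norm form, which is a product of two binary forms. We refer to \cite{KMRT} and \cite{Lam} for basic facts on involutions and quadratic forms.

\section{Some lemmas on quaternion factors}\label{sec-lemmas}

Throughout this section, $q$ is a quadratic form over a field $F$. If $\Ad(q)\simeq(A,\sigma)\otimes(B,\tau)$, then $A$ and $B$ are Brauer equivalent, and $\sigma$ and $\tau$ have the same type (\cite[(2.23)]{KMRT}).

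\begin{lem}\label{split}
Assume that $\Ad(q)\simeq(A,\sigma)\otimes(B,\tau)$, where $A$ is split and $\sigma$ is orthogonal. Then $q\simeq q_1\otimes q_2$, with $\Ad(q_1)\simeq(A,\sigma)$ and $\Ad(q_2)\simeq(B,\tau)$. This applies in particular when $\deg A$ is odd.
\end{lem}

\begin{proof}
Both factors are split and orthogonal, hence adjoint to quadratic forms $q_1$ and $q_2$. Then $q$ is similar to $q_1\otimes q_2$, and we rescale $q_1$. An algebra with involution of odd degree is split and orthogonal by \cite[(2.8)]{KMRT}.
\end{proof}

\begin{lem}\label{quat}
Assume that $\Ad(q)\simeq(Q,\sigma)\otimes(B,\tau)$, where $Q$ is a quaternion algebra. Then $q$ has a tensor factor of dimension two. If $\sigma=\gamma$, then $n_Q$ is a tensor factor of $q$.
\end{lem}

\begin{proof}
Suppose first that $Q$ is split. If $\sigma$ is orthogonal, we use Lemma \ref{split}. If $\sigma=\gamma$, then $q$ is a product of two alternating forms, so it is hyperbolic of dimension divisible by four. It is therefore a multiple of the hyperbolic form $n_Q$.

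Suppose now that $Q$ is a division algebra. If $\sigma=\gamma$, set $R=Q$. Otherwise, let $R$ be the quadratic subfield generated by a non-zero skew-symmetric element. In both cases, $R$ is a $\sigma$-stable division algebra, and $x\mapsto\sigma(x)x$ is an anisotropic $F$-valued quadratic form $n_R$ on $R$. The space $V$ of $q$ is an $R$-module, and
\[ q(xv)=n_R(x)q(v)\quad\mbox{ for all }x\in R,\ v\in V. \]
If $q(v)\neq 0$, the restriction of $q$ to $Rv$ is thus isometric to $q(v)n_R$, and the orthogonal complement of $Rv$ is an $R$-submodule. By induction on $\dim V$, the form $n_R$ is a tensor factor of $q$.
\end{proof}

\begin{lem}\label{degfour}
Let $(A,\sigma)$ be a product of two quaternion algebras with involution, or an algebra of degree four with a symplectic involution. Then $(A,\sigma)$ has a tensor factor of the form $(Q,\gamma)$.
\end{lem}

\begin{proof}
Every algebra of degree four with a symplectic involution is decomposable (\cite{Row}, see also \cite[(16.16)]{KMRT}). We may thus assume that $(A,\sigma)=(Q_1,\sigma_1)\otimes(Q_2,\sigma_2)$, and that $\sigma_1$ and $\sigma_2$ are both orthogonal. Write $\sigma_l=\Int(i_l)\circ\gamma$, where $i_l\in Q_l$ is pure and invertible, and let $j_1\in Q_1$ be an invertible pure quaternion which anticommutes with $i_1$. The elements $i_1\otimes 1$ and $j_1\otimes i_2$ are skew-symmetric, they anticommute, and their squares lie in $F^\times$. They generate a quaternion subalgebra $Q$ on which $\sigma$ induces $\gamma$. The centralizer of $Q$ is the complementary factor.
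\end{proof}

\begin{prop}\label{positive}
Assume that $\Ad(q)\simeq(A,\sigma)\otimes(B,\tau)$, with $\deg A=m$ and $\deg B=n$. Then $q$ is a product of two forms of dimensions $m$ and $n$ in each of the following cases:
\begin{enumerate}
\item $m$ is odd or equal to $2$;
\item $\sigma$ is symplectic, and $m/2$ is odd or equal to $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Case $(1)$ follows from Lemmas \ref{split} and \ref{quat}. Let $\sigma$ be symplectic. If $m=4$, Lemmas \ref{degfour} and \ref{quat} show that $q$ has a tensor factor $n_Q$ of dimension four.

If $m/2$ is odd, then $A\simeq\mathrm{M}_{m/2}(Q)$ for some quaternion algebra $Q$, and $(A,\sigma)\simeq\Ad(\varphi)\otimes(Q,\gamma)$ with $\dim\varphi=m/2$. Indeed, if $Q$ is a division algebra, hermitian forms over $(Q,\gamma)$ can be diagonalized with entries in $F$, and if $Q$ is split, all symplectic involutions on $A$ are conjugate. Lemmas \ref{split} and \ref{quat} then give $q\simeq\varphi\otimes n_Q\otimes\varphi'$, with $\dim\varphi'=n/2$. We conclude by writing $n_Q$ as a product of two binary forms.
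\end{proof}

\begin{rem}
Symmetry is essential here. Berhuy \cite{Ber} has found indecomposable non-symmetric bilinear forms of dimension four whose adjoint anti-automorphism is a product of two quaternion factors.
\end{rem}

\section{A family of split tensor products}\label{sec-family}

Let $L=F(\sqrt a)$ be a quadratic field extension of $F$, with non-trivial automorphism $x\mapsto\overline x$. For $c\in L^\times$, let $T(c)$ be the binary quadratic form over $F$ defined on $L$ by $x\mapsto\frac12\Tr_{L/F}(cx^2)$. If $c=\alpha+\beta\sqrt a$, its matrix in the basis $(1,\sqrt a)$ is $\begin{pmatrix}\alpha& a\beta\cr a\beta& a\alpha\end{pmatrix}$. Hence
\begin{equation}\label{transfer}
T(c)\simeq\alpha\langle 1,aN_{L/F}(c)\rangle\quad\mbox{ if }\alpha\neq 0.
\end{equation}
The isomorphism $L\otimes_FL\simeq L\times L$ also shows that $T(c)_L\simeq 2\langle c,\overline c\rangle$.

\begin{prop}\label{family}
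Let $t\in F^\times$ and $u_1,\ldots,u_r,v_1,\ldots,v_s\in L^\times$, and set
\[ q=\bigperp_{i,j}\bigl(T(u_iv_j)\perp t\,T(u_i\overline v_j)\bigr). \]
Then $\Ad(q)\simeq(A,\sigma)\otimes(B,\tau)$, where $\sigma$ and $\tau$ are orthogonal, and $A$ and $B$ have degrees $2r$ and $2s$ and are Brauer equivalent to the quaternion algebra $(a,t)$. Moreover,
\begin{equation}\label{overL}
q_L\simeq 2\,\langle u_1,t\overline u_1,\ldots,u_r,t\overline u_r\rangle\otimes\langle v_1,t\overline v_1,\ldots,v_s,t\overline v_s\rangle.
\end{equation}
\end{prop}

\begin{proof}
Write $Q=(a,t)=L\oplus L\mathbf j$, where $\mathbf j^2=t$ and $\mathbf jx=\overline x\mathbf j$ for $x\in L$. Let $\theta$ be the involution of $Q$ which fixes $\mathbf j$ and every element of $L$. Its symmetric elements form a space of dimension three, so it is orthogonal. For a matrix $M$ over $Q$, let $M^*$ be the transpose of $\theta(M)$.

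Let $U=\mathrm{diag}(u_1,\ldots,u_r)$ and $W=\mathrm{diag}(v_1,\ldots,v_s)$, so that $U^*=U$ and $W^*=W$. On the space $V$ of $r\times s$ matrices over $Q$, consider the symmetric $F$-bilinear form
\[ b(M,M')=\tfrac12\Trd(M^*UM'W). \]
For all $g\in\mathrm{M}_r(Q)$ and $g'\in\mathrm{M}_s(Q)$, we have
\[ b(gMg',M')=b(M,\sigma(g)M'\tau(g')), \]
where $\sigma(g)=U^{-1}g^*U$ and $\tau(g')=W{g'}^*W^{-1}$. The involutions $\sigma$ and $\tau$ are orthogonal. Set $A=\mathrm{M}_r(Q)$ and $B=\mathrm{M}_s(Q)^{\mathrm{op}}$. Left and right multiplications define a morphism $A\otimes B\to\mathrm{End}_F(V)$, which is bijective since its source is simple and the dimensions agree. It identifies $\sigma\otimes\tau$ with the involution adjoint to $b$.

Now $b(M,M)=\sum_{i,j}\frac12\Trd(\theta(M_{ij})u_iM_{ij}v_j)$. For $x,y,u,v\in L$, the component in $L$ of $(x+\mathbf jy)u(x+y\mathbf j)v$ is $uvx^2+t\overline uv\overline y^2$. Thus,
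\[ \Trd\bigl(\theta(x+y\mathbf j)u(x+y\mathbf j)v\bigr)=\Tr_{L/F}(uvx^2)+t\,\Tr_{L/F}(u\overline vy^2), \]
and the quadratic form of $b$ is $q$. Finally, the summand of index $(i,j)$ becomes isometric over $L$ to
\[ 2\langle u_iv_j,\overline u_i\overline v_j,tu_i\overline v_j,t\overline u_iv_j\rangle\simeq 2\langle u_i,t\overline u_i\rangle\otimes\langle v_j,t\overline v_j\rangle, \]
which gives \eqref{overL}.
\end{proof}

\section{Norm groups and conics}\label{sec-conic}

Let $C$ be a smooth projective conic over a field $k_0$, with no rational point. By Springer's theorem on extensions of odd degree, all closed points of $C$ have even degree. Fix a non-square $\delta\in k_0^\times$, and let $\mathscr P$ be the set of closed points $P$ such that $\deg P\equiv 2 \pmod 4$ and $\delta$ is a square in the residue field $k_0(P)$. We define a group morphism
\[ \omega:k_0(C)^\times\longrightarrow\mathbb Z/2\mathbb Z,\qquad \omega(f)=\sum_{P\in\mathscr P}\mathrm{ord}_P(f) \bmod 2. \]
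It vanishes on constants and on squares.

\begin{lem}\label{omega}
For every non-square $d\in k_0^\times$, the morphism $\omega$ vanishes on the non-zero norms of the extension $k_0(C)(\sqrt d)/k_0(C)$.
\end{lem}

\begin{proof}
Let $f$ be such a norm. Then $\mathrm{ord}_P(f)$ is even whenever $d$ is not a square in $k_0(P)$.

Assume that $d\delta$ is not a square in $k_0$. If $P\in\mathscr P$, then $k_0(P)$ does not contain the extension $k_0(\sqrt d,\sqrt\delta)$ of degree four, so $d$ is not a square in $k_0(P)$. Hence $\omega(f)=0$.

Assume now that $d\delta$ is a square, and let $P\notin\mathscr P$. Either $\deg P$ is divisible by four, or $\deg P$ and $\mathrm{ord}_P(f)$ are both even. Since a principal divisor has degree zero, we get
\[ 0=\sum_P\mathrm{ord}_P(f)\deg P\equiv 2\sum_{P\in\mathscr P}\mathrm{ord}_P(f)\pmod 4, \]
and again $\omega(f)=0$.
\end{proof}

{\bf Notation. }Until the end of Section \ref{sec-val}, we fix a field $k$, a non-square $a\in k^\times$ and two integers $r,s\geq 2$. Let $E=k(\xi_1,\ldots,\xi_r,\eta_1,\ldots,\eta_s)$ be a rational function field, and set
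\[ c_i=\xi_i+\sqrt a,\qquad c'_j=\eta_j+\sqrt a,\qquad d_{ij}=-a(\xi_i^2-a)(\eta_j^2-a). \]
By \eqref{transfer}, we have the following isometries over $E$:
\begin{equation}\label{binary}
T(c_ic'_j)\simeq(\xi_i\eta_j+a)\langle 1,-d_{ij}\rangle,\qquad T(c_i\overline{c'_j})\simeq(\xi_i\eta_j-a)\langle 1,-d_{ij}\rangle.
\end{equation}
As $d_{ij}$ is not a square in $E$, these forms are anisotropic over every extension of $E$ of odd degree.

\begin{prop}\label{obstruction}
Let $E'/E$ be a finite extension of odd degree. For $1\leq i,j\leq 2$, let $f_{ij}\in D(T(c_ic'_j)_{E'})$. Then $f_{11}f_{12}f_{21}f_{22}$ is not a square in $E'$.
\end{prop}

\begin{proof}
Assume the contrary, and set $p=\prod_{1\leq i,j\leq 2}(\xi_i\eta_j+a)$. Since squares are norms, \eqref{binary} shows that $p$ is a product of norms of the four extensions $E'(\sqrt{d_{ij}})/E'$. Let us apply $N_{E'/E}$. By transitivity of norms, and because $[E':E]$ is odd, $p$ is a product of norms of the four extensions $E(\sqrt{d_{ij}})/E$.

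Let $\zeta$ be a new indeterminate, let $e=\zeta^2(\eta_2^2-a)$, and let $k_0\subset E(\zeta)$ be the subfield generated over $k$ by $e$, by the $\xi_i$, and by the $\eta_j$ with $j\neq 2$. These generators are algebraically independent. Setting $\zeta'=\zeta\eta_2$, we see that $E(\zeta)=k_0(\zeta,\zeta')$ is the function field of the conic $C$ over $k_0$ with affine equation
\[ {\zeta'}^2-a\zeta^2=e. \]
The non-zero values of $\langle 1,-a\rangle$ over $k_0$ have even $e$-adic valuation, and this form is anisotropic. Hence $C$ has no rational point.

For $i=1,2$, the elements $d_{i1}$ and
\[ \delta_i=\zeta^2d_{i2}=-a(\xi_i^2-a)e \]
are non-squares in $k_0$, and so is $\delta_1\delta_2$. Let $\omega$ be the morphism attached to $\delta=\delta_1$. By Lemma \ref{omega}, we have $\omega(p)=0$.

We now compute $\omega(p)$ directly. The factors $\xi_i\eta_1+a$ are constants, so $\omega(p)=\omega(g)$, where
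\[ g=\frac{\xi_1\eta_2+a}{\xi_2\eta_2+a}. \]
The function $\eta_2$ defines a double cover $C\to\mathbb P^1$, with equation $\zeta^2=e/(\eta_2^2-a)$. Its fibre over $-a/\xi_i$ is given by $\zeta^2=e^2\xi_i^2/\delta_i$. It is therefore a single reduced point $P_i$, with residue field $k_0(\sqrt{\delta_i})$. Hence the divisor of $g$ is $P_1-P_2$. Since $P_1\in\mathscr P$ and $P_2\notin\mathscr P$, we get $\omega(p)=1$, a contradiction.
\end{proof}

\section{Valuations and tensor factors}\label{sec-val}

We begin with three elementary lemmas. The first two belong to Springer's theory of quadratic forms over valued fields. In both of them, $\nu$ is a valuation with value group $\Gamma$ and residue characteristic different from two, and the \textit{class} of a non-zero element is the image of its valuation in $\Gamma/2\Gamma$.

\begin{lem}\label{values}
Let $\varphi=\mu_1\varphi_1\perp\cdots\perp\mu_N\varphi_N$, where the scalars $\mu_l$ have pairwise distinct classes, and each $\varphi_l$ is a diagonal form with unit entries whose reduction is anisotropic. Then $\varphi$ is anisotropic. Moreover, every element of $D(\varphi)$ can be written as $\mu_l\varepsilon g^2$ for some $l$, where $\varepsilon$ is a unit whose residue is represented by the reduction of $\varphi_l$.
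\end{lem}

\begin{proof}
Dividing a non-zero vector of $\varphi_l$ by a coordinate $g$ of least valuation, we see that its value under $\mu_l\varphi_l$ has the stated form. The value of $\varphi$ at a non-zero vector is then a non-empty sum of such terms, with distinct valuations. It is the product of the term of least valuation by a unit with residue $1$.
\end{proof}

\begin{lem}\label{classes}
Assume that the entries of some diagonalization of a form $\varphi$ have pairwise distinct classes, and let $\Sigma$ be the set of these classes. Then $\Sigma$ is the set of classes of the entries of every diagonalization of $\varphi$.
\end{lem}

\begin{proof}
By Witt's chain equivalence theorem (\cite[Chapter I, Theorem 5.2]{Lam}), any two diagonalizations are linked by steps which modify at most two entries. Suppose that $\langle\alpha,\beta\rangle\simeq\langle\alpha',\beta'\rangle$, where $\alpha$ and $\beta$ have distinct classes. By Lemma \ref{values}, $\alpha'$ has one of these classes. Comparing determinants, we see that $\beta'$ has the other one. Each step thus permutes the classes of the entries.
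\end{proof}

\begin{lem}\label{sumset}
Let $X$ be a linearly independent subset of an $\mathbb F_2$-vector space, with $|X|\geq 3$. If $X=S_1+\cdots+S_p$, then exactly one of the sets $S_\lambda$ has more than one element.
\end{lem}

\begin{proof}
At least one of them does. If two of them do, we may group the terms and write $X=S+S'$, with $|S|,|S'|\geq 2$. Let $x\neq y$ in $S$ and $x'\neq y'$ in $S'$. The elements $x+x'$, $x+y'$, $y+x'$, $y+y'$ of $X$ have sum zero, so they are equal in pairs. This forces $x+x'=y+y'$, that is, $x+y=x'+y'$. As this holds for all choices, $S$ and $S'$ are cosets of one subgroup of order two. Then $|X|=2$, a contradiction.
\end{proof}

We will also use the following fact: a valuation extends to any finite extension of odd degree with odd ramification index and odd residue degree. Indeed, the tensor product of the extension with the henselization is a product of fields, one of which has odd degree. Over a henselian field, the product of the ramification index and of the residue degree divides the degree, by Ostrowski's lemma (see \cite{EP}).

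{\bf Notation. }Let $h\geq 2$, let $n_1=2r$ and $n_2=2s$, and let $n_3,\ldots,n_h\geq 2$ be further integers. Let $F$ be the rational function field over $E$ in the indeterminates
\begin{equation}\label{variables}
t,\quad x_1,\ldots,x_r,\quad y_1,\ldots,y_s,\quad z_{l,1},\ldots,z_{l,n_l}\ \ (3\leq l\leq h).
\end{equation}
Let $q$ be the form of Proposition \ref{family} for $u_i=x_ic_i$ and $v_j=y_jc'_j$, that is,
\begin{equation}\label{defq}
q=\bigperp_{i,j}x_iy_j\bigl(T(c_ic'_j)\perp t\,T(c_i\overline{c'_j})\bigr).
\end{equation}
For $r=s=2$, this is the form \eqref{sixteen}. Finally, set
\[ \rho_l=\langle z_{l,1},\ldots,z_{l,n_l}\rangle,\qquad \psi=q\otimes\rho_3\otimes\cdots\otimes\rho_h,\qquad I=\{l\mid n_l\geq 3\}. \]
Note that $1,2\in I$, and that $\psi=q$ if $h=2$.

The next proposition says that no factorization of $\psi$ separates the two factors which appear in \eqref{overL}.

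\begin{prop}\label{key}
Let $F'/F$ be a finite extension of odd degree. Then $\psi_{F'}$ is anisotropic. If $\psi_{F'}\simeq\psi_1\otimes\cdots\otimes\psi_p$, there is a map $\kappa:I\to\{1,\ldots,p\}$ such that
\[ \kappa(1)=\kappa(2)\qquad\mbox{ and }\qquad \dim\psi_\lambda\geq\prod_{l\in\kappa^{-1}(\lambda)}n_l\quad\mbox{ for all }\lambda. \]
In particular, one of the forms $\psi_\lambda$ has dimension at least $4rs$.
\end{prop}

\begin{proof}
We proceed in four steps.

\textit{Step 1: a valuation on $F'$. }Let $\nu$ be a lexicographic monomial valuation on $F$ with respect to the indeterminates \eqref{variables}. Its residue field is $E$. Extend it to $F'$ with odd ramification index and odd residue degree, and denote by $\Gamma$ and $E'$ the value group and the residue field of the extension. The classes of the indeterminates \eqref{variables} form a basis of $\Gamma/2\Gamma$.

Let $Z$ be the set of monomials $z_{3,i_3}\cdots z_{h,i_h}$, with $Z=\{1\}$ if $h=2$. Then $\psi$ is the orthogonal sum of the forms
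\begin{equation}\label{blocks}
x_iy_jz\,T(c_ic'_j)\quad\mbox{ and }\quad tx_iy_jz\,T(c_i\overline{c'_j}),\qquad z\in Z.
\end{equation}
The monomials in front have pairwise distinct classes, and the binary forms are defined over $E$ and anisotropic over $E'$. Hence Lemma \ref{values} applies, and $\psi_{F'}$ is anisotropic.

\textit{Step 2: a finer valuation on $L'=F'(\sqrt a)$. }Since $a$ is not a square in $E'$, the valuation $\nu$ extends to $L'$ with value group $\Gamma$ and residue field $E'(\sqrt a)$. Now $E(\sqrt a)$ is the rational function field over $k(\sqrt a)$ in the $c_i$ and the $c'_j$. Take a lexicographic monomial valuation with respect to these elements, and extend it to $E'(\sqrt a)$ with odd ramification index. Let $\Gamma_0$ be the value group of the extension.

Composing with $\nu$, we get a valuation $w$ on $L'$, whose value group $\Delta$ fits into an exact sequence
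\[ 0\longrightarrow\Gamma_0\longrightarrow\Delta\longrightarrow\Gamma\longrightarrow 0, \]
in which $w(f)$ is mapped to $\nu(f)$. As $\Gamma$ is torsion-free, the sequence remains exact modulo two. Write $[f]$ for the image of $w(f)$ in $\Delta/2\Delta$. The classes of the indeterminates \eqref{variables}, of the $c_i$ and of the $c'_j$ then form a basis of $\Delta/2\Delta$. The elements $2$, $\overline c_i=c_i-2\sqrt a$ and $\overline{c'_j}=c'_j-2\sqrt a$ are units for $w$. Set
\[ X_1=\{[x_ic_i],[tx_i]\mid 1\leq i\leq r\},\qquad X_2=\{[y_jc'_j],[ty_j]\mid 1\leq j\leq s\}, \]
and $X_l=\{[z_{l,1}],\ldots,[z_{l,n_l}]\}$ for $l\geq 3$. We have $|X_l|=n_l$ for all $l$. These sets are pairwise disjoint, and their union is linearly independent. By \eqref{overL}, the form $\psi_{L'}$ has a diagonalization whose entries have pairwise distinct classes, and these classes make up the set
\[ \Sigma=X_1+\cdots+X_h. \]

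\textit{Step 3: the map $\kappa$. }Diagonalize each $\psi_\lambda$ over $F'$, and let $S_\lambda\subset\Delta/2\Delta$ be the set of classes of its entries. Lemma \ref{classes} yields $\Sigma=S_1+\cdots+S_p$.

For each $l$, choose a linear endomorphism $\pr_l$ of $\Delta/2\Delta$ which is the identity on $X_l$ and vanishes on $X_{l'}$ for $l'\neq l$. Then
\[ X_l=\pr_l(S_1)+\cdots+\pr_l(S_p). \]
If $l\in I$, Lemma \ref{sumset} shows that there is exactly one index $\lambda$ such that $\pr_l$ is not constant on $S_\lambda$. We call it $\kappa(l)$.

Fix $\lambda$, and let $J=\kappa^{-1}(\lambda)$. The linear map $(\pr_l)_{l\in J}$ sends $\Sigma$ onto $\prod_{l\in J}X_l$, and it is constant on $S_{\lambda'}$ for $\lambda'\neq\lambda$. It therefore sends $S_\lambda$ onto a translate of $\prod_{l\in J}X_l$. Hence $\dim\psi_\lambda\geq|S_\lambda|\geq\prod_{l\in J}n_l$.

\textit{Step 4: we have $\kappa(1)=\kappa(2)$. }Otherwise, we may assume that $\kappa(1)=1$ and $\kappa(2)=2$. Choose one entry in each of $\psi_3,\ldots,\psi_p$, and let $\mu$ be their product. Let $\alpha$ and $\beta$ run through the entries of $\psi_1$ and $\psi_2$ respectively. Then $\pr_1[\alpha\beta\mu]$ depends only on $\alpha$ and takes every value in $X_1$, while $\pr_2[\alpha\beta\mu]$ depends only on $\beta$ and takes every value in $X_2$. We may thus choose entries $\alpha_1,\alpha_2,\beta_1,\beta_2$ such that the elements $f_{ij}=\alpha_i\beta_j\mu$ satisfy
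\[ [f_{ij}]=[x_ic_i]+[y_jc'_j]+[m_{ij}]\quad\mbox{ for some }m_{ij}\in Z\qquad(1\leq i,j\leq 2). \]
Projecting to $\Gamma/2\Gamma$, we get $\nu(f_{ij})\equiv\nu(x_iy_jm_{ij})\bmod 2\Gamma$.

Each $f_{ij}$ lies in $D(\psi_{F'})$. By Lemma \ref{values}, applied to $\nu$ and to the decomposition \eqref{blocks}, we have
\[ f_{ij}=x_iy_jm_{ij}\,\varepsilon_{ij}\,g_{ij}^2, \]
where $g_{ij}\in F'^\times$, and $\varepsilon_{ij}$ is a unit whose residue belongs to $D(T(c_ic'_j)_{E'})$. But
\[ f_{11}f_{12}f_{21}f_{22}=(\alpha_1\alpha_2\beta_1\beta_2\mu^2)^2. \]
Hence the monomial $\prod_{i,j}x_iy_jm_{ij}$ has trivial class in $\Gamma/2\Gamma$, so it is a square. Then $\prod_{i,j}\varepsilon_{ij}$ is a square as well. Passing to $E'$, we contradict Proposition \ref{obstruction}.
\end{proof}

\section{Degrees and decomposability}\label{sec-main}

Any field acquires a non-square after adjoining one indeterminate. All the counterexamples of this section may therefore be found over a purely transcendental extension of any prescribed field. By Proposition \ref{key}, they are anisotropic.

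\begin{thm}\label{thmindec}
Let $r,s\geq 2$, and let $q$ be the form \eqref{defq} of dimension $4rs$, with $h=2$. Then $\Ad(q)$ is a product of two algebras with orthogonal involution of degrees $2r$ and $2s$, but $q$ is indecomposable over $F$ and over every extension of $F$ of odd degree.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{family}. By Proposition \ref{key}, every factorization of $q$ over an extension of odd degree has a factor of dimension at least $4rs=\dim q$.
\end{proof}

We can now answer Questions 1 and 2.

\begin{thm}\label{thmdim}
Let $N\geq 1$. The following conditions are equivalent:
\begin{enumerate}
\item over every field, a quadratic form $q$ of dimension $N$ is decomposable if and only if $\Ad(q)$ is decomposable;
\item $N$ is not of the form $4rs$ with $r,s\geq 2$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thmindec} shows that $(1)$ implies $(2)$. If $(2)$ holds and $N=mn$, then one of $m,n$ is odd or equal to $2$. Hence $(1)$ follows from Proposition \ref{positive}.
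\end{proof}

\begin{thm}\label{thmpairs}
Let $m,n\geq 2$, and fix a type of involution, $m$ and $n$ being even if this type is symplectic. Consider the following property: over every field, if $\Ad(q)$ is a product of two algebras with involution of this type and of degrees $m$ and $n$, then $q$ is a product of two forms of dimensions $m$ and $n$.
\begin{enumerate}
\item For the orthogonal type, it holds if and only if one of $m,n$ is odd or equal to $2$.
\item For the symplectic type, it holds if and only if one of $m/2,n/2$ is odd or equal to $2$.
\end{enumerate}
\end{thm}

\begin{proof}
Both conditions are sufficient by Proposition \ref{positive}, and the first one is necessary by Theorem \ref{thmindec}. There remains the symplectic case with $m=4r$, $n=4s$ and $r,s\geq 2$.

Take $h=4$ and $n_3=n_4=2$ in Section \ref{sec-val}. The form $\rho_3\otimes\rho_4$ is similar to the norm form of the quaternion algebra $H=(-z_{3,1}z_{3,2},-z_{4,1}z_{4,2})$, and $\Ad(n_H)\simeq(H,\gamma)\otimes(H,\gamma)$ by \cite[(11.1)]{KMRT}. With the notation of Proposition \ref{family}, we get
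\[ \Ad(\psi)\simeq(A\otimes H,\sigma\otimes\gamma)\otimes(B\otimes H,\tau\otimes\gamma). \]
These two factors are symplectic, of degrees $4r$ and $4s$. Both numbers are less than $4rs$, so by Proposition \ref{key}, $\psi$ is not a product of two forms of these dimensions.
\end{proof}

We turn to an arbitrary number of factors. Let us say that a sequence $(n_1,\ldots,n_h)$ of integers $n_l\geq 2$ has the \textit{factor property} if, over every field, a quadratic form $q$ is a product of forms of dimensions $n_1,\ldots,n_h$ whenever $\Ad(q)$ is a product of algebras with involution of degrees $n_1,\ldots,n_h$.

\begin{thm}\label{thmseq}
If $(n_1,\ldots,n_h)$ has the factor property, then at most one $n_l$ is even and greater than $2$. The converse holds if no $n_l$ is divisible by $4$, and also if at most two of the $n_l$ are equal to $2$.
\end{thm}

\begin{proof}
Assume that $n_1=2r$ and $n_2=2s$, with $r,s\geq 2$, and let $\psi$ be as in Section \ref{sec-val}. By Proposition \ref{family}, $\Ad(\psi)$ is a product of factors of degrees $n_1,\ldots,n_h$. Suppose that $\psi\simeq\psi_1\otimes\cdots\otimes\psi_h$ with $\dim\psi_l=n_l$, and let $\kappa$ be given by Proposition \ref{key}. We have $n_{\kappa(l)}\geq n_l\geq 3$ for $l\in I$, so $\kappa(I)\subset I$. This inclusion is strict, since $\kappa(1)=\kappa(2)$. We reach the contradiction
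\[ \prod_{l\in I}n_l\leq\prod_{\lambda\in\kappa(I)}n_\lambda<\prod_{\lambda\in I}n_\lambda. \]

For the converse, Lemma \ref{split} allows us to remove the factors of odd degree. If only quaternion factors remain, we apply the first part of Becher's theorem. Otherwise, $\Ad(q)\simeq(C,\rho)\otimes(B,\tau)$, where $(C,\rho)$ is a product of $p$ quaternion algebras with involution and $(B,\tau)$ is the last factor. We have to show that $q$ is a multiple of a product of $p$ binary forms.

This is trivial if $p=0$. It follows from Lemma \ref{quat} if $p=1$, and from Lemmas \ref{degfour} and \ref{quat} if $p=2$. If $p\geq 3$, then $\deg B$ is not divisible by $4$, so $C$ has index at most two. The second part of Becher's theorem gives $(C,\rho)\simeq\Ad(\pi)\otimes(Q,\theta)$, where $\pi$ is a $(p-1)$-fold Pfister form. By Lemma \ref{split}, $q\simeq\pi\otimes q'$ with $\Ad(q')\simeq(Q,\theta)\otimes(B,\tau)$, and $q'$ has a binary factor by Lemma \ref{quat}.
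\end{proof}

The answer to Question 3 is a special case.

\begin{coro}\label{equal}
A constant sequence $(n,\ldots,n)$ of length at least two has the factor property if and only if $n$ is odd or $n=2$.
\end{coro}

\begin{rem}
Theorem \ref{thmseq} settles every sequence of length at most three. The only sequences that we leave undecided have at least three terms equal to $2$ and exactly one other even term, which is divisible by $4$.
\end{rem}

The same construction also provides counterexamples for unitary involutions.

\begin{coro}\label{unitary}
Let $r,s\geq 2$. There exist a quadratic field extension $K/F$ and an indecomposable hermitian form of dimension $4rs$ over $K/F$ whose adjoint algebra with unitary involution is a product of two factors of degrees $2r$ and $2s$.
\end{coro}

\begin{proof}
Take $h=3$ and $n_3=2$, and set $K=F(\sqrt{-z_{3,1}z_{3,2}})$. The norm form of $K/F$ is similar to $\rho_3$. For a quadratic form $\varphi$ over $F$, let $\varphi^K$ be the hermitian form with the same matrix. Every hermitian form over $K/F$ is obtained in this way, by diagonalization.

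Let $q$ be the form \eqref{defq}. Tensoring the decomposition of Proposition \ref{family} with $K$ and its conjugation, we decompose the involution adjoint to $q^K$ as required. If $q^K\simeq q_1^K\otimes q_2^K$, comparing the underlying quadratic forms over $F$ gives $q\otimes\rho_3\simeq q_1\otimes q_2\otimes\rho_3$. By Proposition \ref{key}, $q_1$ or $q_2$ has dimension at least $4rs$. Hence $q^K$ is indecomposable.
\end{proof}

\end{document}
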